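\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\T}{\mathsf{tt}}
\newcommand{\F}{\mathsf{ff}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\runs}{\mathrm{runs}}
\newcommand{\EPDL}{\mathrm{EPDL}}
\newcommand{\Exp}{\textsc{ExpTime}}

\begin{document}
\title{How Many Times Must You Try? The Run Complexity of Branching-Time Monitoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how many executions a runtime monitor must observe before it can reject a system against a branching-time property. We consider arbitrary sound monitors and all formulae of the modal $\mu$-calculus. On systems with $n$ states, the number of executions needed to detect the detectable violations is either $\Theta(n^d)$, for a computable integer $d$, or $2^{\Theta(n)}$. Existential propositional dynamic logic (PDL) captures the polynomial cases level by level: $O(n^d)$ executions suffice exactly when these violations can be defined with $d$ nested tests. For monitorable formulae, deciding the growth rate is \Exp-complete. We also treat grey-box monitors, which know that the system satisfies a given formula. The number of executions is then constant, $n^{\Theta(1)}$ or $2^{n^{\Theta(1)}}$, the case is decidable, and PDL again captures the polynomial cases.
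\end{abstract}

\section{Introduction}

A runtime monitor verifies a system by watching it execute. One execution reveals little about branching. Within the modal $\mu$-calculus, the properties whose violations it can always expose are those of the disjunction-free safety fragment \textsc{sHML}~\cite{FAI}. Achilleos, Francalanza and Xuereb~\cite{AFX} showed that this limit moves when the system can be restarted. Their monitors collect a \emph{history} of traces over several runs. They can handle disjunctions, provided that these are reached through deterministic actions.

The additional power is paid for in runs. For formulae in a normal form, \cite{AFX} derives a constant lower bound on the number of traces by counting disjunctions. It also shows that some formulae have no constant upper bound, and leaves the question of upper bounds open. Without an answer, knowing that a property is monitorable does not tell us whether monitoring it is feasible.

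\begin{example}\label{ex:intro}
Consider a deterministic server that can receive ($r$), serve ($s$), allocate ($a$) and close ($c$). Each of the following formulae has one disjunction; the first two come from~\cite{AFX}.
\begin{align*}
\varphi_1&=[r]([s]\F\vee[a]\F)\\
\varphi_2&=\max X.\bigl([a]\F\vee([c]\F\wedge[r][s]X)\bigr)\\
\varphi_3&=\max X.\bigl([c]\F\wedge([r]X\vee[a]X)\bigr)
\end{align*}
Every violation of $\varphi_1$ is exposed by the two traces $rs$ and $ra$. A server that enables $a$ after $(rs)^i$ for all $i\le m$, and $c$ only after $(rs)^m$, violates $\varphi_2$, and showing this takes $m+2$ traces. For $\varphi_3$, take states $p_0,\dots,p_m$, where both $r$ and $a$ lead from $p_i$ to $p_{i+1}$ and only $p_m$ can close. This server violates $\varphi_3$, but no monitor can tell until it has seen all $2^m$ traces in $\{r,a\}^mc$.
\end{example}

The cost depends on the meaning of a formula, and cannot be read off its parts.

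\begin{example}
Every system that violates $\varphi_3$ has a trace in $r^*c$. Hence $\varphi_3\wedge[r^*][c]\F$ is equivalent to $[r^*][c]\F$, and one trace exposes each of its violations.
\end{example}

This paper settles the question for the whole $\mu$-calculus, for every choice of deterministic actions, and independently of any syntax for monitors. Our contributions are:
\begin{enumerate}
\item A classification of the number of runs needed on $n$-state systems: it is $\Theta(n^d)$ for a computable $d\in\mathbb N$, or $2^{\Theta(n)}$ (Sec.~\ref{sec:class}).
\item A logic for feasible monitoring. A monitorable property needs $O(n^d)$ runs if and only if its negation is expressible in existential PDL with $d$ nested tests (Secs.~\ref{sec:runs} and~\ref{sec:class}).
\item An optimal algorithm. For monitorable formulae, $d$ is computable in exponential time. Deciding whether the number of runs is bounded, or polynomial, is \Exp-complete (Sec.~\ref{sec:exp}).
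\item A decidable classification for grey-box monitors, a direction proposed in~\cite{AFX}. Under any $\mu$-calculus assumption, either an existential PDL formula detects all detectable violations, or $2^{n^{\Omega(1)}}$ runs are needed (Sec.~\ref{sec:grey}).
\end{enumerate}
Full proofs are in the appendices.

\section{Preliminaries}

We fix a finite set $\Act$ of actions and a subset $D$ of \emph{deterministic} actions. A \emph{system} is a finite or infinite labelled transition system over $\Act$ with an initial state, in which no state has two $\alpha$-successors for any $\alpha\in D$. We name a system by its initial state $p$ and write $T_p\subseteq\Act^*$ for its set of finite traces. A \emph{history} $H$ is a finite non-empty set of traces, and $p$ \emph{produces} $H$ if $H\subseteq T_p$.

Properties are formulae of the modal $\mu$-calculus~\cite{Koz}:
\begin{align*}
\varphi::={}&\T\mid\F\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\dia{\alpha}\varphi\mid[\alpha]\varphi\\
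&\mid\min X.\varphi\mid\max X.\varphi
\end{align*}
with the usual semantics. Formulae are closed and guarded. Negation and modalities over regular expressions are abbreviations. The size $|\varphi|$ counts the distinct subformulae of $\varphi$ and the actions in $\Act$.

The \emph{closure} of $\varphi$ is the finite set of closed formulae obtained from it by taking subformulae and unfolding fixed points. The \emph{type} $\tp(p)$ is the set of closure formulae that $p$ satisfies. By guardedness, $\tp(p)$ can be computed from
\begin{equation}\label{eq:succ}
\{(\alpha,\tp(p')) : p\xrightarrow{\alpha}p'\}.
\end{equation}
The set of types of systems is computable, and each is the type of a finite system~\cite{SE}; the usual proof, through trees of bounded degree, respects determinism. For standard facts on tree automata, monadic second-order logic (MSO) and games, see~\cite{Tho}.

\begin{remark}
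The systems of~\cite{AFX} also have confluent silent steps, and are deterministic only up to an equivalence. Contracting these steps and merging equivalent states preserves traces and formulae, and adds no states. We assume that this has been done, so that $\Act$ is the set of traceable actions. The weak modalities of \textsc{recHML}, which skip internal actions, are definable with fixed points. Our results therefore cover that logic over any finite set of actions.
\end{remark}

\section{Run Complexity}\label{sec:runs}

A sound monitor may reject a history only if no correct system produces it.

\begin{definition}[Refutation]
A history \emph{refutes} $\varphi$ if every system that produces it violates $\varphi$. A formula is \emph{monitorable} if every system that violates it produces a history that refutes it.
\end{definition}

The fragment identified in~\cite{AFX} is monitorable in this sense. For an arbitrary formula, the best possible monitor rejects exactly the refuting histories.

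\begin{definition}[Run complexity]
Let $\runs_\varphi(p)$ be the least size of a history that $p$ produces and that refutes $\varphi$, or $\infty$ if there is none. The \emph{run complexity} $R_\varphi(n)$ is the largest finite value of $\runs_\varphi(p)$ over systems with at most $n$ states, or $0$ if there is none.
\end{definition}

As in~\cite{AFX}, we count useful runs, since a passive monitor cannot stop a system from repeating itself. Lower bounds on $R_\varphi$ hold for every sound monitor, even one that chooses which traces are executed.

Violations with small evidence can be described in PDL~\cite{FL}. Recall that a test $\chi?$ is a step that stays in the current state and requires $\chi$ to hold there.

\begin{definition}
For $d\in\mathbb N$, the formulae of $\EPDL_d$ are
\[
\psi::=\dia{\rho}\T\mid\psi\vee\psi\mid\psi\wedge\psi\mid\dia{\pi}\psi.
\]
Here $\rho$ is a regular expression over $\Act$, and $\pi$ is a regular expression over the actions in $D$ and the tests $\chi?$ with $\chi\in\EPDL_{d-1}$. There are no tests when $d=0$. We write $\EPDL$ for the union of these levels.
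\end{definition}

When $D=\Act$, this is the whole positive existential fragment of PDL. For instance, $\neg\varphi_2$ is equivalent to the $\EPDL_1$ formula
\[
\dia{((\dia{a}\T)?;r;s)^*}(\dia{a}\T\wedge\dia{c}\T).
\]

\begin{proposition}[Small evidence]\label{prop:upper}
For each $\psi\in\EPDL_d$ there is a constant $b$ with the following property. Every $n$-state system satisfying $\psi$ produces a history of at most $bn^d$ traces that refutes $\neg\psi$. When $d=0$, the bound $b$ also holds for infinite systems.
\end{proposition}

\begin{example}
Every exponent occurs. Let $D=\Act$, $\chi_0=\dia{c}\T$ and $\chi_{d+1}=\dia{((\dia{a}\chi_d)?;r)^*}\dia{c}\T$. Let $p_0$ perform $c$ and stop. Let $p_{d+1}$ be a chain of $m$ $r$-transitions followed by $c$, with an $a$-transition to $p_d$ from the source of each $r$-transition. Then $p_d$ has $O(m)$ states and satisfies $\chi_d$. Its unfolding has at least $m^d$ leaves, and deleting any one of them falsifies $\chi_d$. Hence $R_{\neg\chi_d}(n)=\Theta(n^d)$.
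\end{example}

\section{Classifying Formulae}\label{sec:class}

Our main result is that Prop.~\ref{prop:upper} accounts for every polynomial bound, and that all other formulae need exponentially many runs.

\begin{theorem}[Classification]\label{thm:main}
Let $\varphi$ be a formula that some history refutes.
\begin{enumerate}
\item Either $R_\varphi(n)=\Theta(n^d)$ for some $d\in\mathbb N$, or $R_\varphi(n)=2^{\Theta(n)}$. The case, and $d$, are computable from $\varphi$.
\item For every $d$, we have $R_\varphi(n)=O(n^d)$ if and only if some $\psi\in\EPDL_d$ holds in exactly those systems that produce a history refuting $\varphi$. Such a $\psi$ is computable.
\end{enumerate}
For monitorable $\varphi$, the condition in 2) says that $\varphi\equiv\neg\psi$.
\end{theorem}

The proof turns histories into trees, and then studies a grammar for the trees that are minimal evidence.

\subsection{Evidence as Trees}

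Two traces with a common deterministic prefix pass through a common state. After a non-deterministic action nothing links them, and we only need a finite summary of each.

For a history $H$, let $\sigma(H)=\{\tp(p):H\subseteq T_p\}$. Thus $H$ refutes $\varphi$ exactly when no type in $\sigma(H)$ contains $\varphi$. A \emph{tail} is a trace $\beta w$ with $\beta\notin D$, and its \emph{colour} is $(\beta,\sigma(\{w\}))$. Let $K$ be the finite set of colours, and let $L_\kappa$ be the set of tails of colour $\kappa$.

\begin{definition}[Sketches]
A \emph{sketch} is a finite non-empty prefix-closed subset of $D^*\cup D^*K$, viewed as a tree. For a set of traces $H$, we obtain $H^\sharp$ by replacing each trace $uv$, where $u\in D^*$ and $v$ is a tail of colour $\kappa$, with $u\kappa$, and then closing under prefixes.
\end{definition}

A sketch is \emph{refuting} if it is $H^\sharp$ for a refuting history $H$. It is \emph{minimal} if it is refuting and deleting any non-root leaf makes it non-refuting.

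Fix a word $w_\kappa\in L_\kappa$ for each colour. For a sketch $t$, let $\widehat t$ be the tree-shaped system obtained by replacing each leaf $u\kappa$ with a separate path from $u$ labelled $w_\kappa$.

\begin{proposition}\label{prop:sketch}
The following hold for every $\varphi$.
\begin{enumerate}
\item Whether $H$ refutes $\varphi$ depends only on $H^\sharp$. The languages $L_\kappa$ and the set of minimal sketches are effectively regular.
\item $\runs_\varphi(p)$ is the least number of leaves of a minimal sketch contained in $T_p^\sharp$.
\item If $t$ is minimal, then $\runs_\varphi(\widehat t\,)$ is the number of leaves of $t$.
\end{enumerate}
\end{proposition}

\subsection{The Degree of a Grammar}

We present regular sets of sketches by \emph{grammars}. A grammar has a finite set $Q$ of states, some of them initial, and rules
\[
q\to\{\gamma_1{:}q_1,\dots,\gamma_m{:}q_m\}\qquad(m\ge0),
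\]
where the $\gamma_i\in D\cup K$ are distinct. The rule gives a node in state $q$ exactly the listed children. A colour is always followed by a special state $\star$, whose only rule has no children.

A \emph{component} is a class of mutually reachable states. A child in a rule for $q$ is \emph{recursive} if its state is in the component of $q$.

\begin{definition}[Degree]
A grammar \emph{doubles} if some rule has two recursive children. Otherwise, the \emph{degree} of a component, and of its states, is defined by induction as the least $d\in\mathbb N$ such that, in every rule for a state of the component:
\begin{itemize}
\item each non-recursive child has degree at most $d$;
\item if the rule has a recursive child, each other child has degree less than $d$.
\end{itemize}
The degree of the grammar is the largest degree of an initial state.
\end{definition}

\begin{proposition}[Definability]\label{prop:def}
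From a grammar of degree $d$ one can compute a formula of $\EPDL_d$ that holds in $p$ exactly when $T_p^\sharp$ contains a sketch derived by the grammar.
\end{proposition}

Let $G_\varphi$ be a grammar for the minimal sketches of $\varphi$ in which every state occurs in some complete derivation from an initial state.

\begin{proposition}[Growth]\label{prop:growth}
For every formula, $R_\varphi(n)\le2^{O(n)}$. Suppose that some history refutes $\varphi$. If $G_\varphi$ doubles, then $R_\varphi(n)\ge2^{\Omega(n)}$. If it has degree $d$, then $R_\varphi(n)=\Omega(n^d)$.
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
Suppose that $\psi\in\EPDL_d$ defines the systems producing a refuting history. Every system satisfying $\psi$ violates $\varphi$, so a history that refutes $\neg\psi$ also refutes $\varphi$. Prop.~\ref{prop:upper} gives $R_\varphi(n)=O(n^d)$.

If $G_\varphi$ doubles, then $R_\varphi(n)=2^{\Theta(n)}$ by Prop.~\ref{prop:growth}. If it has degree $e$, then Props.~\ref{prop:sketch} and~\ref{prop:def} give such a $\psi$ in $\EPDL_e$, and with Prop.~\ref{prop:growth} we get $R_\varphi(n)=\Theta(n^e)$. Finally, a bound $O(n^d)$ excludes doubling and forces $e\le d$, so $\psi\in\EPDL_d$.
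\end{proof}

\section{Computing the Exponent}\label{sec:exp}

The grammar $G_\varphi$ can be very large. For a monitorable formula we can avoid building it. Instead of checking that every leaf of a tree is needed, we follow the effect of deleting a single node.

A \emph{tree} is a finite tree-shaped system. A \emph{context} is a tree in which one or two non-root leaves are marked as holes. By~\eqref{eq:succ}, we may write $C[S]$ or $C[U,S]$ for the type obtained by filling the holes of $C$ with systems of the given types. Filling a hole with $\bot$ deletes the hole and its incoming transition.

\begin{definition}[Deletion graph]
The vertices are the pairs $(S,S')$, where $S$ is the type of a tree and $S'$ is the type of a tree or $\bot$. The \emph{sources} are the pairs $(S,\bot)$. The \emph{targets} are the pairs of types with $\varphi\notin S$ and $\varphi\in S'$. There is an edge from $(U,U')$ to a pair of types $(S,S')$
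\begin{itemize}
\item of weight $0$, if $C[U]=S$ and $C[U']=S'$ for some context $C$;
\item of weight $1$, if $C[U,S]=S$ and $C[U',S]=C[U,S']=S'$ for some context $C$.
\end{itemize}
Let $w(\varphi)\in\mathbb N\cup\{\infty\}$ be the supremum of the weights of walks from a source to a target, or $0$ if there is none.
\end{definition}

An edge of weight $1$ describes a loop that can be repeated, so that a deletion in any one repetition is still felt at the root.

\begin{proposition}\label{prop:graph}
For monitorable $\varphi$ and $d\in\mathbb N$, we have $R_\varphi(n)=O(n^d)$ if and only if $w(\varphi)\le d$.
\end{proposition}

\begin{theorem}[Complexity]\label{thm:exp}
Given a formula $\varphi$ that is promised to be monitorable, $w(\varphi)$ can be computed in time $2^{O(|\varphi|)}$. It is \Exp-complete to decide whether $R_\varphi$ is polynomial and, for each fixed $d$, whether $R_\varphi(n)=O(n^d)$. Hardness holds when all actions are deterministic and $\varphi$ has no diamonds or least fixed points.
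\end{theorem}

The case $d=0$ links the $\mu$-calculus with hyperproperties. Following~\cite{CS}, call $\varphi$ a \emph{$k$-safety} property if every violating system produces a refuting history of at most $k$ traces.

\begin{corollary}
A formula is a $k$-safety property for some $k$ if and only if its negation is expressible in $\EPDL_0$. For monitorable formulae, this is \Exp-complete to decide.
\end{corollary}
\begin{proof}
A $k$-safety property is monitorable and has bounded run complexity, so Thm.~\ref{thm:main} applies, unless the property is valid and its negation is $\dia{\emptyset}\T$. The converse is Prop.~\ref{prop:upper}. The complexity follows from Thm.~\ref{thm:exp}.
\end{proof}

\section{Grey-Box Monitoring}\label{sec:grey}

Suppose that the monitor knows that the system satisfies a formula $\theta$. It may then reject as soon as its history refutes $\theta\wedge\varphi$, and it only has to deal with systems that satisfy $\theta$.

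\begin{definition}
Let $R^\theta_\varphi(n)$ be the largest finite value of $\runs_{\theta\wedge\varphi}(p)$ over systems that satisfy $\theta$ and have at most $n$ states, or $0$ if there is none. A formula $\psi$ is a \emph{detector} if it implies $\neg(\theta\wedge\varphi)$ and holds in every system $p$ that satisfies $\theta$ and has $\runs_{\theta\wedge\varphi}(p)<\infty$.
\end{definition}

\begin{example}
Assumptions can model richer instrumentation, in the spirit of~\cite{AAFI}. To let a run report a condition $\chi$, add an action $o_\chi$ and assume that, along the original actions, it is enabled exactly where $\chi$ holds. Taking $\chi=[a]\F$ makes refusals observable, and violations of $\dia{a}\T$ become detectable.
\end{example}

The argument of Sec.~\ref{sec:class} no longer applies, because a system made from a minimal sketch need not satisfy $\theta$. The assumption may force several competing pieces of evidence to be present, and even the conclusion of Thm.~\ref{thm:main} can fail.

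\begin{example}
Let all actions be deterministic, and let
\begin{align*}
\psi_1&=\dia{(a+(\dia{c}\T)?;\#)^*}\dia{e}\T,\\
\psi_2&=\dia{(a+\#)^*;\#;((\dia{b}\T)?;a)^*;\#;(a+\#)^*}\dia{e}\T.
\end{align*}
Put $\varphi=\neg(\psi_1\vee\psi_2)$ and $\theta=\varphi\vee[(a+\#)^*](\dia{b}\T\wedge\dia{c}\T)$. An $n$-state system that satisfies $\theta$ and violates $\varphi$ has a trace in $(a+\#)^*e$ of length at most $n$. Either this trace has at most $\sqrt n+1$ symbols $\#$, or two consecutive ones enclose at most $\sqrt n$ symbols $a$. So $O(\sqrt n)$ traces establish $\psi_1$ or $\psi_2$. Conversely, take a path labelled $(\#a^m)^m\#e$ and add $b$- and $c$-transitions from each of its states to a sink. Any refuting history has at least $m$ traces ending in $c$, or at least $m$ ending in $b$. Hence $R^\theta_\varphi(n)=\Theta(\sqrt n)$.
\end{example}

The gaps between the three regimes survive, and so does the role of PDL.

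\begin{theorem}[Grey-box classification]\label{thm:grey}
For all $\theta$ and $\varphi$, exactly one of the following holds for all large $n$, with suitable constants $k$ and $\varepsilon>0$:
\begin{enumerate}
\item $R^\theta_\varphi(n)\le k$;
\item $n^\varepsilon\le R^\theta_\varphi(n)\le n^k$;
\item $2^{n^\varepsilon}\le R^\theta_\varphi(n)\le2^{kn}$.
\end{enumerate}
The case is decidable. Case 1) holds if and only if there is a detector in $\EPDL_0$. Case 3) holds if and only if there is no detector in $\EPDL$. In cases 1) and 2), such a detector is computable.
\end{theorem}

The proof measures how much the evidence has to branch. A \emph{weighted grammar} $W$ assigns a weight $0$ or $1$ to each child in each rule. The \emph{cost} of a derivation is the largest total weight of one of its branches. Let $c_W(p)$ be the least cost of a derivation, from an initial state, of a sketch contained in $T^\sharp_p$, or $\infty$ if there is none.

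\begin{lemma}[Boundedness]\label{lem:bound}
Let $W$ be a weighted grammar with state set $Q$, and let $\xi$ be a formula.
\begin{enumerate}
\item There is a constant $b$ such that, for every $k$, if some system satisfying $\xi$ has $c_W(p)\ge k$, then one with at most $b(k+1)^{|Q|}$ states does.
\item One can decide whether $c_W$ is bounded on the systems satisfying $\xi$, and compute a bound if so.
\end{enumerate}
\end{lemma}

We apply the lemma twice. One weighting counts the branching nodes along a branch, and separates case 1) from the others. The second computes the Strahler number of the evidence, and separates case 3) from the others.

\section{Related Work}

The setting and the question come from Achilleos \emph{et al.}~\cite{AFX}. Their lower bound is a constant computed from the syntax of a formula in normal form, and it applies to every violating history. We determine the worst case over systems, up to a constant factor in the polynomial case, for every formula. Achilleos and Kyriakou~\cite{AK} describe multi-trace monitorability topologically. Rejecting all refuting histories is the multi-run counterpart of the optimal monitors of Aceto \emph{et al.}~\cite{Best}. Monitorability under assumptions is studied there and in~\cite{HS}, for single runs.

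Clarke \emph{et al.}~\cite{CJLV} build tree-like counterexamples for universal branching-time logics, and Prop.~\ref{prop:upper} follows the same pattern. Thms.~\ref{thm:main} and~\ref{thm:grey} supply converses for finite sets of traces. Our definability results concern existential PDL only; for the full logic, see~\cite{HKS}.

The closest technical precedent is due to Lutz and Sabellek~\cite{LS}. They classify queries over the description logic $\mathcal{EL}$ by the depth and pathwidth of their minimal tree-shaped witnesses. They show that bounded pathwidth corresponds to linear Datalog and is \Exp-complete to decide. Doubling plays the role of their gadget for unbounded pathwidth. Their classification concerns the complexity of evaluating a query. It does not count traces, determine an exponent, or allow an assumption on the input. Polynomial bounds on the leaves of proof trees were studied earlier by Ullman and Van Gelder~\cite{UVG}.

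Our growth arguments use established ideas. Edges of weight $1$ are a variant of the patterns that govern polynomial ambiguity for words~\cite{WS} and trees~\cite{GLN}. Growth is measured there against the size of the input, whereas our trees are unfoldings of small systems. Following a single deletion is suggested by the equality of sensitivity and certificate complexity for monotone Boolean functions~\cite{Nis}. The decision problem in Lem.~\ref{lem:bound} belongs to the theory of weak cost automata~\cite{VB}. We solve it directly, by adapting the game that Boja\'nczyk~\cite{Boj} used for star height.

\section{Conclusion}

Repeated execution extends the reach of monitors, and we have determined what this costs. Every $\mu$-calculus formula with a detectable violation has run complexity $\Theta(n^d)$ or $2^{\Theta(n)}$, and $d$ is the nesting depth of tests needed to describe its detectable violations. Existential PDL is therefore a complete language for the violations that polynomially many runs can expose, with or without prior knowledge of the system. A tool can compute the growth rate of a monitorable specification before running the system at all.

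\paragraph*{Future Work}
We have not determined the exact growth rates under assumptions, nor the complexity of the classification for formulae that are not monitorable. It would also be useful to bound the number of attempts that a randomised system needs before it produces the useful runs counted here.

\appendices

\section{Properties of Histories}

\begin{proof}[Proof of Prop.~\ref{prop:upper}]
We use induction on $\psi$. One trace suffices for $\dia{\rho}\T$. For a disjunction, use the history of a true disjunct. For a conjunction, take the union of the two histories.

For $\dia{\pi}\psi'$, take a finite automaton for $\pi$ and a shortest path in its product with the system that witnesses the formula. The path repeats no pair of states, so it passes $O(n)$ tests. Let $u\in D^*$ be its trace, and let the $i$th test occur after the prefix $u_i$. By induction, that test has a history $H_i$ of size $O(n^{d-1})$, and $\psi'$ has a history $H'$ of size $O(n^d)$. Put
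\[
H=uH'\cup\textstyle\bigcup_i u_iH_i .
\]
This has $O(n^d)$ traces. In any system producing $H$, each prefix of $u$ leads to exactly one state. The state after $u_i$ produces $H_i$, and the state after $u$ produces $H'$. So that system satisfies $\dia{\pi}\psi'$. When $d=0$ there are no tests, and finiteness of the system is not used.
\end{proof}

For Prop.~\ref{prop:sketch} we first show that $\sigma$ is compositional. Write $H/\alpha=\{w:\alpha w\in H\}$.

\begin{lemma}\label{lem:comp}
The set $\sigma(H)$ can be computed from the map sending each $\alpha\in D$ with $H/\alpha\ne\emptyset$ to $\sigma(H/\alpha)$, together with the set of colours of the tails that belong to $H$.
\end{lemma}
\begin{proof}
We claim that $S\in\sigma(H)$ if and only if $S$ is determined, as in~\eqref{eq:succ}, by a set $Z$ of pairs of an action and a type such that:
\begin{itemize}
\item $Z$ has at most one pair for each $\alpha\in D$;
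\item if $\alpha\in D$ and $H/\alpha\neq\emptyset$, then $Z$ has a pair $(\alpha,S')$ with $S'\in\sigma(H/\alpha)$;
\item if a tail in $H$ has colour $(\beta,Y)$, then $Z$ has a pair $(\beta,S')$ with $S'\in Y$.
\end{itemize}
If $p$ produces $H$, then the set~\eqref{eq:succ} satisfies these conditions.

Conversely, given $Z$, take a new initial state. For each $\alpha$ in the second condition, give it an $\alpha$-successor of the prescribed type that produces $H/\alpha$. For each tail $\beta w\in H$, give it a separate $\beta$-successor that has the trace $w$ and a type $S'$ with $(\beta,S')\in Z$. Add one successor for each remaining pair of $Z$. The result is a system that produces $H$, and its set~\eqref{eq:succ} is $Z$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:sketch}]
1) By Lem.~\ref{lem:comp}, $\sigma(\{\alpha w\})$ is computable from $\alpha$ and $\sigma(\{w\})$. A finite automaton reading backwards therefore computes colours, so each $L_\kappa$ is effectively regular. By the same lemma and induction, a bottom-up tree automaton computes $\sigma(H)$ from $H^\sharp$. Thus the refuting sketches form a regular set. Minimality is expressible in MSO over this set, so the minimal sketches are effectively regular too.

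2) If $H\subseteq T_p$ is refuting, then $H^\sharp\subseteq T_p^\sharp$ is refuting and has at most $|H|$ leaves. Deleting a leaf never increases the number of leaves, so $H^\sharp$ contains a minimal sketch with at most $|H|$ leaves. Conversely, let $t\subseteq T_p^\sharp$ be refuting. Keep its leaves in $D^*$, and replace each leaf $u\kappa$ with a trace in $T_p\cap uL_\kappa$. This gives a history $H\subseteq T_p$ with one trace per leaf and $H^\sharp=t$. By 1), it is refuting.

3) Let $H_t$ be the history obtained in this way from $t$ using the words $w_\kappa$. The traces of $\widehat t$ are the prefixes of traces in $H_t$, and $H_t$ is refuting. This gives the upper bound, and settles the case of a single node.

Let $\ell$ be a non-root leaf and let $t'=t\setminus\{\ell\}$. Since $t'$ is not refuting, some system satisfying $\varphi$ produces $H_{t'}$, and so has all the traces of $\widehat{t'}$. A refuting history of $\widehat t$ must therefore contain a trace that $\widehat{t'}$ lacks. That trace is a prefix of the trace chosen for $\ell$, and of the trace chosen for no other leaf. Hence different leaves require different traces.
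\end{proof}

\section{Proving the Classification}

\begin{proof}[Proof of Prop.~\ref{prop:def}]
By induction on components, we construct for each state $q$ of degree $e$ a formula $\psi_q\in\EPDL_e$. It holds in $p$ exactly when $T_p^\sharp$ contains a sketch derived from $q$.

Fix a component. Represent a non-recursive child $\gamma{:}q'$ by $\dia{\gamma}\psi_{q'}$ if $\gamma\in D$, and by $\dia{L_\gamma}\T$ if $\gamma\in K$. For each rule, let $\chi$ be the conjunction of the formulae representing its non-recursive children.

Build a word automaton on the states of the component. A rule for $q$ with recursive child $\alpha{:}q'$ gives a transition from $q$ to $q'$ labelled $\chi?;\alpha$. The test is omitted if there is no other child. Here $\alpha\in D$, since $\star$ is never recursive, and $\chi\in\EPDL_{e-1}$ by the definition of degree. Let $\pi_{q,q'}$ be a regular expression for the paths from $q$ to $q'$. Let $\eta_{q'}\in\EPDL_e$ be the disjunction of the formulae $\chi$ over the rules for $q'$ that have no recursive child. Put
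\[
\psi_q=\textstyle\bigvee_{q'}\dia{\pi_{q,q'}}\eta_{q'} .
\]
As the grammar does not double, a derivation from $q$ stays in the component along a single finite path, and then applies a rule with no recursive child. The formula describes exactly such derivations. The disjunction of the $\psi_q$ over initial states proves the proposition.
\end{proof}

For the lower bounds we work in $G_\varphi$. A \emph{fork at $q_1$ with side $q_2$} is a derivation from $q_1$ with exactly two unexpanded leaves, in states $q_2$ and $q_1$. Every state is \emph{$0$-rich}. A state is \emph{$(k+1)$-rich} if it can reach, in zero or more steps, a state that has a fork with a $k$-rich side.

\begin{lemma}\label{lem:fork}
If $G_\varphi$ doubles, then some state $q_1$ has a fork with side $q_1$, and some initial state is $k$-rich for every $k$. Otherwise, every state of degree $d$ is $d$-rich.
\end{lemma}
\begin{proof}
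Suppose that a rule for $q_1$ has two recursive children. Expand each along a path back to $q_1$, and complete all other nodes arbitrarily. This gives the fork. The state $q_1$, and any initial state that reaches it, is then $k$-rich for every $k$.

Otherwise, let $q$ have degree $d\ge1$. Among the components of degree $d$ that are reachable from $q$, choose one that reaches no other. The non-recursive children of its rules all have degree below $d$. As $d$ is least, some rule, say for $q_1$, has a recursive child and another child of degree $d-1$. Expanding the recursive child back to $q_1$ gives a fork whose side is $(d-1)$-rich by induction.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:growth}]
For the upper bound, take a derivation of a minimal sketch contained in $T_p^\sharp$. Label each node in $D^*$ with its grammar state and the state of $p$ that it reaches. If a label repeats on a branch, replace the upper subtree with the lower one. The result is again a derivation of a sketch contained in $T^\sharp_p$. We thus reach height at most $n|Q|$, and so $2^{O(n)}$ leaves.

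For the lower bounds, we show that a $k$-rich state derives, for each $m\geq 1$, a sketch with at least $m^k$ leaves and $O(m)$ distinct subtrees. For $k=0$, any fixed sketch will do. For the step, nest $m$ copies of the fork, and fill every side with the same sketch given by induction. Complete the top and the bottom in a fixed way. This multiplies the number of leaves by at least $m$ and adds $O(m)$ distinct subtrees.

If $G_\varphi$ doubles, start from a fixed sketch for $q_1$, and $m$ times fill both leaves of the fork with the previous sketch. Place the result below an initial state. This gives at least $2^m$ leaves and $O(m)$ distinct subtrees.

By Lem.~\ref{lem:fork}, we obtain in each case a minimal sketch $t$. Merging the isomorphic subtrees of $\widehat t$ gives a system with $O(m)$ states and the same traces. By Prop.~\ref{prop:sketch}, it needs as many runs as $t$ has leaves. As $R_\varphi$ is non-decreasing, the bounds follow for all large $n$.
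\end{proof}

\section{Proving the Complexity Bounds}

Throughout this appendix, $\varphi$ is monitorable. Then $\widehat t$ violates $\varphi$ if and only if the sketch $t$ is refuting. Indeed, $\widehat t$ produces $H_t$, and every system producing $H_t$ produces all the histories of $\widehat t$.

\begin{lemma}\label{lem:walk}
If some walk from a source to a target has weight $k$, then $R_\varphi(n)=\Omega(n^k)$.
\end{lemma}
\begin{proof}
Suppose that a walk of weight $j$ leads from a source to $(S,S')$. We show that for each $m\ge1$ there is a tree of type $S$ with $O(m)$ distinct subtrees and $m^j$ marked nodes, none above another, such that deleting the subtree at any one marked node leaves type $S'$. Deleting the root leaves $\bot$.

At a source, mark the root of a fixed tree. For an edge of weight $0$, put the tree in the context. For an edge of weight $1$ from $(U,U')$, nest $m$ copies of $C$ through their second holes. Put the previous tree in each first hole, and a fixed tree of type $S$ in the remaining hole. The result has type $S$. A deletion in one copy gives that copy type $C[U',S]=S'$. The copies above it preserve this type, because $C[U,S']=S'$.

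At a target, the tree violates $\varphi$, so it produces a refuting history. Each deletion makes it satisfy $\varphi$. For each marked node, any such history must therefore contain a trace that can only be executed through that node. No path visits two marked nodes, so these traces are distinct. Merging isomorphic subtrees gives a system with $O(m)$ states that needs $m^k$ runs.
\end{proof}

\begin{lemma}\label{lem:rich}
If an initial state of $G_\varphi$ is $k$-rich and $k\ge1$, then some walk from a source to a target has weight $k$.
\end{lemma}
\begin{proof}
We identify sketches and forks with the trees and contexts obtained by expanding colours into their paths. Deleting a colour leaf means deleting its whole path. We show that every $k$-rich state derives a tree $t$ with a leaf $\ell$ such that a walk of weight $k$ leads from a source to the pair of types of $t$ before and after the deletion of $\ell$.

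For $k=0$, take any tree and any leaf. The deleted subtree gives a source, and the rest of the tree, if there is any, gives an edge of weight $0$.

For the step, let $C$ be the fork at $q_1$. By induction we have a tree $t'$ for its side, a leaf of $t'$, and a corresponding pair $(U,U')$. If the side is a colour leaf, then $k=1$, and we take the rest of its path as $t'$, with $U'=\bot$.

The map $f=C[U,\cdot\,]$ acts on a finite set of types, so $f^e$ is idempotent for some $e\ge1$. Let $S_0$ be the type of a tree derived from $q_1$, and put $S=f^e(S_0)$. Nest $2e$ copies of $C$, and fill all their sides with $t'$, except that of the $(e+1)$st copy from the top. This is a fork $C'$ at $q_1$ with
\[
C'[x,y]=f^e\bigl(C[x,f^{e-1}(y)]\bigr).
\]
Hence $C'[U,y]=f^e(y)$, and $C'[U,S]=S$. The type $S'=C'[U',S]$ lies in the image of $f^e$, so $C'[U,S']=S'$. This is an edge of weight $1$ from $(U,U')$ to $(S,S')$.

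Since $S$ is the type of a tree derived from $q_1$, we can fill $C'$ with $t'$ and that tree. The result is derived from $q_1$, and the chosen leaf of $t'$ gives the pair $(S,S')$. A derivation leading from the given state to $q_1$ adds at most one edge of weight $0$.

For an initial state, the resulting sketch is minimal and $\ell$ is not its root. The final pair is therefore a target.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:graph}]
If $R_\varphi(n)=O(n^d)$, then $w(\varphi)\le d$ by Lem.~\ref{lem:walk}. Otherwise $G_\varphi$ doubles or has degree above $d$, by the proof of Thm.~\ref{thm:main}. Lems.~\ref{lem:fork} and~\ref{lem:rich} then give $w(\varphi)>d$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:exp}]
\emph{Upper bound.} The graph has $2^{O(|\varphi|)}$ vertices. To test an edge, we must evaluate one context under at most three fillings. Contexts are generated from the one-node tree and from single transitions into a hole by two operations. One prefixes an action. The other merges two roots that have disjoint sets of holes and disjoint sets of enabled deterministic actions.

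For each partial context, record its three types, its holes, and the deterministic actions enabled at its root. By guardedness, the record of the result of an operation is computable from the records of its arguments. There are $2^{O(|\varphi|)}$ records, so saturation finds all realisable ones in time $2^{O(|\varphi|)}$. The same method finds the types of trees.

Keep the vertices that lie on a walk from a source to a target. If an edge of weight $1$ lies on a cycle, then $w(\varphi)=\infty$. Otherwise $w(\varphi)$ is the weight of a heaviest path through the strongly connected components.

\emph{Lower bound.} Fix an alternating Turing machine $M$ that uses linear space and accepts an \Exp-hard language~\cite{CKS}. Its configurations on input $x$ are words of a fixed length $O(|x|)$ over an alphabet $\Delta$. Each has two successors, numbered $0$ and $1$, and a halting configuration is its own successor. Let $\Delta_\exists$, $\Delta_\forall$ and $\Delta_{\mathrm{acc}}$ be the symbols that carry an existential, universal or accepting control state.

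Call a word over $\Delta\cup\{0,1\}$ \emph{correct} if it is a prefix of some $c_0j_1c_1j_2c_2\cdots$, where $c_0$ is initial and $c_i$ is successor number $j_i$ of $c_{i-1}$. Each symbol of $c_i$ is determined by $j_i$ and three adjacent symbols of $c_{i-1}$. The incorrect words are therefore described by a regular expression $\rho$ of polynomial size. Let all actions be deterministic, let $l,r,e$ be fresh, and put
\begin{align*}
\chi={}&\min X.\bigl(\dia{\Delta^*\Delta_{\mathrm{acc}}}\T\\
&\quad\vee\dia{\Delta^*\Delta_\exists\Delta^*}(\dia{0}X\vee\dia{1}X)\\
&\quad\vee\dia{\Delta^*\Delta_\forall\Delta^*}(\dia{0}X\wedge\dia{1}X)\bigr),\\
\eta={}&\min Y.\bigl(\dia{e}\T\vee(\dia{l}Y\wedge\dia{r}Y)\bigr),\\
\varphi={}&\neg\bigl(\dia{\rho}\T\vee(\chi\wedge\eta)\bigr).
\end{align*}
The formula $\varphi$ has polynomial size and uses no diamonds or least fixed points. A violation of it is witnessed by a finite part of the unfolding of a system, so it is monitorable.

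If a system satisfies $\chi$ and has no incorrect trace, then induction on the approximants of $\chi$ shows that $M$ accepts $x$. So if $M$ rejects $x$, then $\varphi\equiv[\rho]\F$ and $R_\varphi(n)=1$.

If $M$ accepts $x$, write a finite accepting computation tree as a system. It satisfies $\chi$ and has no incorrect trace. At its root, attach a chain of $m$ steps, each labelled by both $l$ and $r$, followed by $e$. The result violates $\varphi$. Deleting any trace in $\{l,r\}^me$ from its unfolding restores $\varphi$, so it needs $2^m$ runs. Thus $R_\varphi$ is exponential. As \Exp\ is closed under complement, all the stated problems are \Exp-hard.
\end{proof}

\section{Proving the Grey-Box Classification}

\subsection{Skeletons}

We first reduce Lem.~\ref{lem:bound} to a statement about trees of bounded degree. In this appendix, types are taken with respect to $\xi$ and the formulae $\dia{L'_\kappa}\T$, where $L_\kappa=\beta L'_\kappa$ and $\beta$ is the first component of $\kappa$.

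A \emph{skeleton} is a non-empty prefix-closed subset of $D^*$, possibly infinite, whose nodes are labelled with sets of pairs $(\beta,S)$, where $\beta\notin D$ and $S$ is a type. The skeleton of a system $p$ is $T_p\cap D^*$, where each node is labelled with the actions and types of the non-deterministic transitions available there. It determines $T_p^\sharp$, and hence $c_W(p)$. Conversely, a skeleton becomes a system when each pair in each label is realised by a transition to a fixed finite system of that type.

A play of the model-checking game for $\xi$ leaves the skeleton at most once, and from then on its winner is determined by a type in the label. So the truth of $\xi$ depends only on the skeleton. It is expressed there by replacing each modal subformula over a non-deterministic action with a test of the label. The skeletons of the systems satisfying $\xi$ therefore form an effectively regular set $\mathcal S$. Let $A$ be a non-deterministic parity tree automaton for it.

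Fix a skeleton $s$. A rule of $W$ \emph{applies} at a node $u$ if all its deterministic actions lead to children of $u$ and all its colours are present at $u$. Let $c(u,q)$ be the least cost of a derivation from $q$ that fits at $u$, with $c(u\kappa,\star)=0$. Writing $w_i$ for the weights of a rule, we have
\begin{equation}\label{eq:rec}
c(u,q)=\min_{\text{rules}}\ \max_i\bigl(w_i+c(u\gamma_i,q_i)\bigr).
\end{equation}
The minimum ranges over the rules for $q$ that apply at $u$, with $\min\emptyset=\infty$ and $\max\emptyset=0$. We write $c(s)$ for the least value of an initial state at the root.

\begin{proof}[Proof of Lem.~\ref{lem:bound}, part 1)]
Consider labellings $f(u,q)\in\{0,\dots,k\}$ that are $0$ at colour leaves and satisfy
\[
f(u,q)\le\max_i\bigl(w_i+f(u\gamma_i,q_i)\bigr)
\]
for every rule for $q$ that applies at $u$. Any such labelling is at most $c$, by induction on derivations. By~\eqref{eq:rec}, $\min(c,k)$ is one of them. So $c(s)\ge k$ if and only if some such labelling has value $k$ at the root on all initial states.

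Guessing the labelling alongside a run of $A$ gives a parity automaton with $O((k+1)^{|Q|})$ states for $\{s\in\mathcal S:c(s)\ge k\}$. By positional determinacy, a parity tree automaton with $N$ states and a non-empty language accepts a tree with at most $N$ distinct subtrees~\cite{Tho}. Merge the equal subtrees of such a skeleton, and attach the fixed finite systems.
\end{proof}

\subsection{Deciding Boundedness}

A \emph{selector} at a node chooses one child in each applicable rule that has children. Suppose that every node has a selector. A \emph{thread} starts at the root in an initial state. At each step it picks an applicable rule for its state, moves to the selected child, and pays that child's weight. It \emph{finishes} when the rule has no children or the selected child is a colour. We use two facts.
\begin{enumerate}
\item[(a)] For any selectors, a derivation of cost $k$ contains a finishing thread of weight at most $k$. Simply follow the selected children.
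\item[(b)] There are selectors under which every finishing thread has weight at least $c(s)$. Select a child attaining the maximum in~\eqref{eq:rec}, and use induction backwards along the thread.
\end{enumerate}

\begin{proof}[Proof of Lem.~\ref{lem:bound}, part 2)]
Builder and Spoiler play on pairs consisting of a state of $A$ and a set $P\subseteq Q$ of \emph{tracked} states. They begin with the initial state of $A$ and the initial states of $W$.

In each round, Builder chooses a transition of $A$, which fixes the label and children of the current node, and a selector. If a thread can finish at this node from a tracked state, Spoiler wins. Otherwise, if the node has no children, Builder wins. Otherwise, Spoiler chooses a child and \emph{keeps} a set of thread steps from tracked states to that child. Their endpoints are the new tracked states.

Spoiler wins an infinite play if the states of $A$ violate the parity condition and no path of kept steps has infinite weight. This condition is $\omega$-regular. By the B\"uchi--Landweber theorem~\cite{Tho}, we can compute the winner and a finite-memory winning strategy. We show that Spoiler wins if and only if $c$ is bounded on $\mathcal S$.

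Suppose that Spoiler wins, with a strategy that has $N$ pairs of a position and a memory state. Under this strategy, every path of kept steps has weight at most $N|Q|$. Otherwise two of its steps of weight $1$ would start from the same position, memory state and state of $W$. Builder could repeat the moves between them forever, creating a kept path of infinite weight, and Spoiler would lose.

Now take $s\in\mathcal S$, and let Builder follow an accepting run on $s$ with the selectors of~(b). An infinite play would satisfy the parity condition, so Spoiler wins in finite time. This gives a finishing thread of weight at most $N|Q|+1$. Hence $c(s)\le N|Q|+1$.

Conversely, suppose that $c\le k$ on $\mathcal S$. Let Spoiler remember, for each $q$, the least weight $m(q)$ of a thread reaching the current node in state $q$, whenever this is at most $k$. He keeps a step of weight $w$ from $q$ to $q'$ exactly when $m(q)+w=m'(q')\le k$, where $m'$ is the corresponding function at the child. He then tracks exactly the states with $m(q)\le k$, and every kept path has weight at most $k$.

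With this policy fixed, what remains is a finite parity game in which Spoiler only chooses children. A winning strategy for Builder would unfold into a skeleton $s\in\mathcal S$, with selectors under which no thread of weight at most $k$ finishes. By~(a), this would give $c(s)>k$, a contradiction. By determinacy, Spoiler wins.
\end{proof}

\subsection{The Three Cases}

\begin{proof}[Proof of Thm.~\ref{thm:grey}]
If no history refutes $\theta\wedge\varphi$, then case 1) holds with the detector $\dia{\emptyset}\T$. Otherwise, let $G=G_{\theta\wedge\varphi}$, and write $\runs$ for $\runs_{\theta\wedge\varphi}$. Reading the rules of $G$ as least fixed-point equations gives a formula that defines the systems with $\runs(p)<\infty$. Let $\xi$ be its conjunction with $\theta$.

We weight $G$ in two ways. In $W_1$, all children of a rule with at least two children have weight $1$, and all others have weight $0$. In $W_2$, each rule with $m\ge1$ children is replaced with $m$ copies. The $i$th copy gives weight $0$ to the $i$th child and weight $1$ to the rest.

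A sketch with $L$ leaves has at most $L-1$ branching nodes on any branch. If we always give weight $0$ to a child with the most leaves, then each step of weight $1$ at least halves the number of leaves. By Prop.~\ref{prop:sketch}, every system $p$ satisfying $\xi$ therefore has
\[
\runs(p)>c_{W_1}(p)\quad\text{and}\quad\runs(p)\ge2^{c_{W_2}(p)} .
\]
By part 1) of Lem.~\ref{lem:bound}, if $c_{W_1}$ is unbounded on these systems, then $R^\theta_\varphi(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$. Likewise, if $c_{W_2}$ is unbounded, then $R^\theta_\varphi(n)\ge2^{n^\varepsilon}$. The upper bound $2^{O(n)}$ always holds, by Prop.~\ref{prop:growth}.

Suppose instead that $c_{W_i}\le k$ on the systems satisfying $\xi$. Form a grammar with states $(q,j)$, where $0\le j\le k$ is a budget that starts at $k$ and from which the weights are subtracted. It derives exactly the sketches that have a derivation of cost at most $k$.

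In this grammar, a recursive child must have weight $0$. For $W_1$ it is then the only child, so the grammar has degree $0$. For $W_2$ all its siblings have a smaller budget, so the grammar does not double and $(q,j)$ has degree at most $j$. Prop.~\ref{prop:def} gives a formula in $\EPDL_0$ or $\EPDL_k$, respectively. This formula holds in every system satisfying $\xi$, and only in systems that produce a history refuting $\theta\wedge\varphi$. It is therefore a detector.

Finally, any detector in $\EPDL_d$ gives $R^\theta_\varphi(n)=O(n^d)$, by Prop.~\ref{prop:upper}. So case 1) holds if $c_{W_1}$ is bounded, case 3) holds if $c_{W_2}$ is unbounded, and case 2) holds otherwise. The three cases are mutually exclusive, which gives both characterisations by detectors. Part 2) of Lem.~\ref{lem:bound} decides the case and supplies the bound $k$ from which the detector is built.
\end{proof}

\end{document}
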